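\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Proj}{\mathbb P}
\newcommand{\Bes}{\dot B^{-1}_{\infty,\infty}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Frequency localized Koch--Tataru data]{A short proof of global existence for the Navier--Stokes equations with frequency localized Koch--Tataru data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov and Eguchi stated that a finite energy datum $a$ which is $\eps$-small in $\Bes$, and $\eps$-small in $BMO^{-1}$ below a length $\sqrt\delta$, generates a global smooth Navier--Stokes flow with the energy equality. We give a short self-contained proof, based on a logarithmic bound for the heat flow and one contraction, for every $\delta\ge\|a\|_2^4e^{-c/\eps^2}$. The original formula for $\delta$ contains $\|a\|_2^2$ where scaling, and the original argument, require $\|a\|_2^4$. We obtain the corrected theorem for all energies, and the theorem as printed for $\|a\|_2^2\le e^{c/(2\eps^2)}$. We do not prove the printed statement for larger energies. We show that it would imply global regularity for all bounded finite energy data that are small in $\Bes$ alone.
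\end{abstract}

\maketitle

\section{Introduction}
We study the Cauchy problem for a viscous incompressible fluid in $\R^3$:
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla p=0 & \text{in } \R^3\times(0,T),\\
\operatorname{div}u=0 & \text{in } \R^3\times(0,T),\\
u(0)=a & \text{in } \R^3.
\end{array}
\right.
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$, and the datum $a\in L^2(\R^3)$ is divergence free. Our purpose is to give a simple proof of the global existence theorem of Cheskidov and Eguchi \cite[Theorem 2.1]{CE}. One exponent in that theorem needs a correction, and Remark~\ref{scope} says exactly what is and is not proved here.

\subsection{Scaling invariant spaces}
The equations are invariant under
\[
u_\lambda(x,t)=\lambda u(\lambda x,\lambda^2t),\qquad a_\lambda(x)=\lambda a(\lambda x),\qquad\lambda>0.
\]
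Global existence for small data was proved by Fujita and Kato \cite{FK}, Kato \cite{Kato}, and Koch and Tataru \cite{KT}, respectively, in the first three of the invariant spaces
\[
\dot H^{1/2}\subset L^3\subset BMO^{-1}\subset\Bes .
\]
For other accounts of the Koch--Tataru theorem, see Auscher and Frey \cite{AF} and Lemari\'e-Rieusset \cite{LR}. In the last space, Bourgain and Pavlovi\'c \cite{BP} found norm inflation.

Smallness in $\Bes$ is still useful over a limited range of scales. Iwabuchi and Nakamura \cite{IN} obtained global solutions when $\|a\|_{\Bes}\ln(e+\|a\|_{\dot B^{-1+3/p}_{p,\infty}})$ is small, $3<p<\infty$. Cheskidov and Eguchi \cite{CE} assume instead that $a\in L^2$ is small in $\Bes$, and small in $BMO^{-1}$ on balls of radius less than $\sqrt\delta$. They prove a bilinear estimate with a logarithmic loss in a space with two time scales, solve \eqref{NS} up to a finite time, and restart the solution by the Fujita--Kato theorem.

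We put the logarithm in the linear estimate instead. The square of the $BMO^{-1}$ norm is the supremum of time integrals of averages of $|e^{t\Delta}a|^2$. The local hypothesis controls small times, the Besov norm controls intermediate times, and the energy controls large times. This splitting, in the spirit of Brezis and Gallou\"et \cite{BG}, shows that $a$ is small in $BMO^{-1}$ itself. A single contraction on $(0,\infty)$ then gives the solution. The two-scale estimate, the Fujita--Kato theorem and the gluing of solutions all disappear.

We do not quote the Koch--Tataru theorem either. The estimate behind it, which is theirs, is proved in full in Lemma~\ref{nonlinear}.

\subsection{Energy balance}
Leray's weak solutions \cite{Leray} satisfy an energy inequality. The solutions considered here satisfy
\begin{equation}\label{EE}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u(s)\|_2^2\,ds=\frac12\|a\|_2^2 .
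\end{equation}
In \cite{CE}, smoothness and \eqref{EE} come from fractional Sobolev estimates, the equivalence of mild and weak solutions, the Ladyzhenskaya--Prodi--Serrin criterion, and a theorem of Cheskidov and Luo \cite{CL}. We include the $L^2$ bound in the contraction, get continuity at $t=0$ by density, and get smoothness from Plancherel's theorem. That Koch--Tataru solutions keep the additional regularity of their data is a known principle, due to Furioli, Lemari\'e-Rieusset, Zahrouni and Zhioua \cite{FLZZ}; see also Barker \cite[Section 3]{Barker} for finite energy data.

Section 2 contains the statements, Section 3 the two estimates, and Section 4 the proof. Section 5 explains the correction and is not used in the proof. The Appendix proves a standard regularity lemma.

\section{Main Result}
Let $0<T\le\infty$. By a \emph{regular solution} on $(0,T)$ we mean a solution $u,p\in C^\infty(\R^3\times(0,T))$ of \eqref{NS} such that $u(t)\to a$ in $L^2$ as $t\to0+$ and \eqref{EE} holds for all $0<t<T$. It is \emph{global} if $T=\infty$.

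Fix any $\mu_0,C_0>0$, for instance the constants of \cite{CE}, and put
\[
\delta(\eps,E)=\mu_0^{-2}Ee^{-\frac1{C_0\eps}},\qquad T_*=\mu_0^{-2}\|a\|_2^2 .
\]
Below, $c>0$ is an absolute constant, fixed in Section 4. We leave aside the trivial case $a=0$.

\begin{Theorem}\label{thm1}
There is $\eps_0=\eps_0(\mu_0,C_0)>0$ with the following property. Let $0<\eps<\eps_0$, and let $a\in L^2(\R^3)$ be divergence free with
\begin{equation}\label{H}
\|a\|_{\Bes}<\eps,\qquad\|a\|_{BMO^{-1}_{\sqrt\delta}}<\eps .
\end{equation}
\begin{enumerate}
\item[(i)] If $\delta=\delta(\eps,\|a\|_2^4)$, then \eqref{NS} has a global regular solution.
\item[(ii)] If $\delta=\delta(\eps,\|a\|_2^2)$, then \eqref{NS} has a regular solution on $(0,T)$ for some $T>T_*$. It has a global one if $\|a\|_2^2\le e^{c/(2\eps^2)}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{scope}
As printed, \cite[Theorem 2.1]{CE} asserts global existence in (ii) with no bound on the energy. We do not prove this when $\|a\|_2^2>e^{c/(2\eps^2)}$. The argument of \cite{CE} does not prove it either: its continuation step is justified for $\|a\|_2<\mu_0$, and for general energies it requires the choice of $\delta$ in (i). Theorem~\ref{thm1} contains both of these conclusions. The unrestricted printed statement would settle a problem which, to our knowledge, is open. See Section 5 for both points.
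\end{Remark}

Both parts follow from a stronger, scaling invariant result, in which $1/\eps$ in the exponent improves to $1/\eps^2$.

\begin{Theorem}\label{thm2}
There is an absolute constant $\eps_1>0$ with the following property. Let $0<\eps<\eps_1$, $\delta>0$ and $T=\delta e^{c/\eps^2}$. For every divergence free $a\in L^2(\R^3)$ satisfying \eqref{H}, there is a regular solution on $(0,T)$. If $\|a\|_2^4\le T$, there is a global regular solution.
\end{Theorem}

\section{Preliminaries}
\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\Proj$ for the Leray projection, and $C$ for absolute constants. Convolutions are in space. We use the kernels
\[
g_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t},\qquad
\chi_r=\frac{\mathbf 1_{B(0,r)}}{|B(0,r)|},\qquad
k_r(x)=(r+|x|)^{-4}.
\]
Note that $\|g_t\|_2^2=(8\pi t)^{-3/2}$ and $\|k_r\|_1=C/r$. The norms in \eqref{H} are
\[
\|a\|_{\Bes}=\sup_{t>0}\sqrt t\,\|e^{t\Delta}a\|_\infty,\qquad
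\|a\|_{BMO^{-1}_{\sqrt\delta}}^2=\sup_{x,\ 0<r<\sqrt\delta}\int_0^{r^2}\big(\chi_r*|e^{s\Delta}a|^2\big)(x)\,ds,
\]
as in \cite[Section 3.1]{CE}, and $\delta=\infty$ gives the $BMO^{-1}$ norm. Equivalent norms change only $\eps_0$ and $c$ in Theorem~\ref{thm1}, since $\delta(\eps,E)$ is unchanged when $(\eps,C_0)$ is replaced by $(\kappa\eps,C_0/\kappa)$.

\subsection{Settings}
We work in the spaces $X$ and $Y$ of \cite{KT}. They consist of the Borel functions on $\R^3\times(0,\infty)$ with finite norms
\[
\|F\|_Y=\max\Big\{\sup_{x,\,t>0}t|F(x,t)|,\ \sup_{x,\,r>0}\int_0^{r^2}\big(\chi_r*|F(s)|\big)(x)\,ds\Big\},
\qquad
\|u\|_X=\big\||u|^2\big\|_Y^{1/2}.
\]
Convergence in $X$ implies pointwise convergence, and $X$ is complete by Fatou's lemma. The Cauchy--Schwarz inequality gives $\|u\otimes v\|_Y\le\|u\|_X\|v\|_X$.

The hypothesis \eqref{H} is used only through the next lemma.

\begin{Lemma}\label{linear}
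If $a\in L^2$ satisfies \eqref{H} and $\delta\le R<\infty$, then
\begin{align}
\|\mathbf 1_{\{t<R\}}e^{t\Delta}a\|_X^2&\le\eps^2\big(8+\ln(R/\delta)\big),\label{lin1}\\
\|e^{t\Delta}a\|_X^2&\le\eps^2\big(8+\ln(R/\delta)\big)+R^{-1/2}\|a\|_2^2.\label{lin2}
\end{align}
\end{Lemma}

\begin{proof}
Put $f(s)=|e^{s\Delta}a|^2$ and $h_r=\int_0^{r^2}\chi_r*f(s)\,ds$. By \eqref{H}, we have $sf(s)\le\eps^2$ for all $s$, and $h_r\le\eps^2$ for $r\le\sqrt\delta$; the endpoint follows by monotone convergence.

Let $r>\sqrt\delta$. On $B(0,r)$ we have $\chi_{2r}*\chi_{\sqrt\delta}=|B(0,2r)|^{-1}$, so $\chi_r\le8\chi_{2r}*\chi_{\sqrt\delta}$ everywhere. Hence
\begin{align*}
\int_0^\delta\chi_r*f\,ds&\le8\chi_{2r}*h_{\sqrt\delta}\le8\eps^2,\\
\int_\delta^R\chi_r*f\,ds&\le\int_\delta^R\frac{\eps^2}{s}\,ds=\eps^2\ln(R/\delta),\\
\int_R^\infty\chi_r*f\,ds&\le\int_R^\infty\|g_s\|_2^2\|a\|_2^2\,ds\le R^{-1/2}\|a\|_2^2 .
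\end{align*}
The first two lines give \eqref{lin1}, and all three give \eqref{lin2}.
\end{proof}

\subsection{Nonlinear Estimates}
Let $K_t$ be the kernel of $e^{t\Delta}\Proj\operatorname{div}$. For a matrix field $F$, set
\[
NF(t)=\int_0^tK_{t-s}*F(s)\,ds .
\]
Comparing symbols gives $e^{t\Delta}\Proj=e^{t\Delta}+\int_t^\infty\nabla\operatorname{div}e^{s\Delta}\,ds$. Since $|\nabla g_t|\le C(t+|x|^2)^{-2}$ and $|\nabla^3g_s|\le C(s+|x|^2)^{-3}$, we obtain the first of the classical bounds
\begin{equation}\label{kernel}
|K_t|\le Ck_{\sqrt t},\qquad g_t\le C\sqrt t\,k_{\sqrt t}.
\end{equation}
The second is immediate from the formula for $g_t$.

\begin{Lemma}\label{nonlinear}
There is an absolute constant $C_1\ge\pi$ such that, for $F\in Y$ and $t>0$,
\begin{align}
\|NF\|_X&\le C_1\|F\|_Y,\label{NX}\\
\|NF(t)\|_2&\le\pi\sup_{0<s<t}\sqrt s\,\|F(s)\|_2.\label{NL2}
\end{align}
\end{Lemma}

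\begin{Remark}
Estimate \eqref{NX}, and the splitting into near and far parts below, are due to Koch and Tataru \cite{KT}. We bound the near part by the energy identity for the heat equation, a device used for geometric flows by Koch and Lamm \cite{KL} and Wang \cite{Wang}.
\end{Remark}

\begin{proof}
By Plancherel's theorem, $\|K_t*f\|_2\le t^{-1/2}\|f\|_2$. Since $\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=\pi$, this gives \eqref{NL2}.

For \eqref{NX}, let $\|F\|_Y=1$. If $|y|<r$, then $k_r(x)\le16k_r(x-y)$. Thus $k_r\le16k_r*\chi_r$, and
\begin{equation}\label{A}
\int_0^{r^2}k_r*|F(s)|\,ds\le16\|k_r\|_1=\frac Cr .
\end{equation}
For $s<t/2$ we have $k_{\sqrt{t-s}}\le4k_{\sqrt t}$, and for $s>t/2$ we have $|F(s)|\le2/t$. Therefore
\begin{equation}\label{B}
\int_0^tk_{\sqrt{t-s}}*|F(s)|\,ds
\le4\int_0^{t}k_{\sqrt t}*|F(s)|\,ds+\frac Ct\int_{t/2}^t\frac{ds}{\sqrt{t-s}}
\le\frac C{\sqrt t}.
\end{equation}
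By \eqref{kernel}, this proves $\sqrt t\,|NF|\le C$. It remains to show that, for every ball $B=B(x_0,r)$,
\begin{equation}\label{Carleson}
\int_0^{r^2}\!\!\int_B|NF|^2\,dx\,dt\le Cr^3 .
\end{equation}
For $\tau\ge0$, let $F_\tau=F\,\mathbf 1_{B(x_0,2r)\times(\tau,\infty)}$. We estimate the far part $F-F_0$ and the near part $F_0$ separately.

If $x\in B$ and $y\notin B(x_0,2r)$, then $|K_{t-s}(x-y)|\le C|x-y|^{-4}\le Ck_r(x-y)$. So \eqref{A} gives $|N(F-F_0)|\le C/r$ on $B\times(0,r^2)$, which proves \eqref{Carleson} for the far part.

For $\tau>0$, we have $F_\tau\in L^\infty(0,\infty;L^2)$. Let $G(t)=\int_0^tg_{t-s}*F_\tau(s)\,ds$, so that
\[
\partial_tG-\Delta G=F_\tau,\qquad G(0)=0,\qquad NF_\tau=\Proj\operatorname{div}G .
\]
By \eqref{kernel} and \eqref{B}, $|G|\le C$. Plancherel's theorem and the energy identity for $G$ give
\[
\int_0^{r^2}\|NF_\tau\|_2^2\,dt\le\int_0^{r^2}\|\nabla G\|_2^2\,dt
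\le\int_0^{r^2}\!\!\int_{\R^3}|F_\tau||G|\,dx\,dt\le C|B(x_0,2r)| .
\]
As $\tau\to0$, $NF_\tau\to NF_0$ pointwise, by \eqref{B} and dominated convergence. Fatou's lemma now proves \eqref{Carleson} for the near part.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
Define $\eta$, $c$ and $\eps_1>0$ by
\[
\eta=\frac1{8C_1},\qquad c=\frac{\eta^2}3,\qquad\eps_1^2\big(8+2\ln(1/c)\big)=c .
\]

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $T'=\infty$ if $\|a\|_2^4\le T$, and $T'=T$ otherwise. Let $U=\mathbf 1_{\{t<T'\}}e^{t\Delta}a$. In the first case we apply \eqref{lin2} with $R=T/c^2$, and in the second we apply \eqref{lin1} with $R=T$. Since $\eps^2\ln(T/\delta)=c$, in both cases
\begin{equation}\label{small}
\|U\|_X^2\le\eps^2\big(8+2\ln(1/c)\big)+c+c\le\eta^2 .
\end{equation}

\emph{Existence.} Consider the map $\Phi u=U-N(u\otimes u)$ on
\[
S=\Big\{u\in X:\ \|u\|_X\le2\eta,\ \ \sup_{t>0}\|u(t)\|_2\le2\|a\|_2\Big\}.
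\]
This set contains $0$ and is closed in $X$ by Fatou's lemma. For $u,v\in S$, Lemma~\ref{nonlinear} gives
\begin{align*}
\|\Phi u\|_X&\le\eta+4C_1\eta^2\le2\eta,\\
\|\Phi u(t)\|_2&\le\|a\|_2+4\pi\eta\|a\|_2\le2\|a\|_2,\\
\|\Phi u-\Phi v\|_X&\le4C_1\eta\|u-v\|_X=\tfrac12\|u-v\|_X .
\end{align*}
Hence $\Phi$ has a fixed point $u\in S$, and $u=e^{t\Delta}a-N(u\otimes u)$ for $0<t<T'$.

\emph{Continuity at $t=0$.} Let $\ell=\limsup_{t\to0+}\|u(t)-a\|_2$, which is finite. For $b\in L^2\cap L^\infty$, the inequality $|u|^2\le|u||u-b|+|u||b|$ gives
\[
\sqrt s\,\|(u\otimes u)(s)\|_2\le2\eta\|u(s)-b\|_2+2\sqrt s\,\|a\|_2\|b\|_\infty .
\]
Since $e^{t\Delta}a\to a$ in $L^2$ and $2\pi\eta\le\frac14$, estimate \eqref{NL2} yields $\ell\le\frac14(\ell+\|a-b\|_2)$. Letting $b\to a$ in $L^2$, we find $\ell=0$.

\emph{Smoothness and energy equality.} We have $u\otimes u\in L^1_{\rm loc}([0,T');L^2)$. So the integral equation implies, in the sense of distributions on $\R^3\times(0,T')$,
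\begin{equation}\label{PNS}
\partial_tu-\Delta u=-\Proj\operatorname{div}(u\otimes u),\qquad\operatorname{div}u=0 .
\end{equation}
By Lemma~\ref{smooth} in the Appendix, $u\in C^\infty((0,T');H^m)$ for every $m$. The same then holds for $p=(-\Delta)^{-1}\operatorname{div}\operatorname{div}(u\otimes u)$, and $(u,p)$ is a smooth solution of \eqref{NS}. Taking the $L^2$ product of \eqref{PNS} with $u$ gives
\[
\frac12\|u(t)\|_2^2+\int_{t_0}^t\|\nabla u\|_2^2\,ds=\frac12\|u(t_0)\|_2^2,\qquad0<t_0<t<T'.
\]
Letting $t_0\to0$ proves \eqref{EE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $\eps_0\le\eps_1$ so that $\exp\big(\frac c{2\eps^2}-\frac1{C_0\eps}\big)\ge\max(1,\mu_0^2)$ for $0<\eps<\eps_0$. For $\delta=\delta(\eps,E)$, the time in Theorem~\ref{thm2} then satisfies
\[
T\ge\max(1,\mu_0^{-2})\,E\,e^{c/(2\eps^2)} .
\]
If $E=\|a\|_2^4$, then $T\ge\|a\|_2^4$, which gives (i). If $E=\|a\|_2^2$, then $T>T_*$, and $T\ge\|a\|_2^4$ whenever $\|a\|_2^2\le e^{c/(2\eps^2)}$. This gives (ii).
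\end{proof}

\section{Initial data with large $BMO^{-1}$ norm}
We now explain the two choices of $\delta$. The parameter $\delta$ is a time. Since $\|a_\lambda\|_2^2=\lambda^{-1}\|a\|_2^2$, the quantity that scales like a time is $\|a\|_2^4$.

In \cite[Section 4]{CE}, a time $T_{**}<T_*$ is found with $\|\nabla u(T_{**})\|_2\le\mu_0$, and the Fujita--Kato theorem is applied at that time. That theorem requires $\|u(T_{**})\|_{\dot H^{1/2}}<\mu_0$, whereas interpolation gives only
\[
\|u(T_{**})\|_{\dot H^{1/2}}^2\le\|u(T_{**})\|_2\|\nabla u(T_{**})\|_2\le\mu_0\|a\|_2 .
\]
This suffices if $\|a\|_2<\mu_0$, a case contained in Theorem~\ref{thm1}(ii) for small $\eps$. For general energies the step is repaired by replacing $T_*$ with $\mu_0^{-4}\|a\|_2^4$. Since $\delta=T_*e^{-1/(C_0\eps)}$ in that proof, the result is Theorem~\ref{thm1}(i), with $\mu_0^2$ in place of $\mu_0$.

In all the global cases of Theorem~\ref{thm1}, \eqref{small} shows that $\|a\|_{BMO^{-1}}\le\eta$. Hence data that satisfy the printed hypotheses and have large $BMO^{-1}$ norm, as in \cite[Section 5]{CE}, must have $\|a\|_2^2>e^{c/(2\eps^2)}$. If all such energies are admitted, then for bounded data a rescaling removes the local $BMO^{-1}$ hypothesis altogether.

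\begin{Proposition}\label{obstruction}
Fix $\eps>0$. Suppose that every divergence free $a\in L^2$ satisfying \eqref{H} with $\delta=\delta(\eps,\|a\|_2^2)$ has a global regular solution. Then so does every divergence free $a\in L^2\cap L^\infty$ with $\|a\|_{\Bes}<\eps$.
\end{Proposition}

\begin{proof}
Let $a$ be as in the conclusion, and put $\delta_\lambda=\delta(\eps,\|a_\lambda\|_2^2)=\lambda^{-1}\delta(\eps,\|a\|_2^2)$. We have $\|a_\lambda\|_{\Bes}=\|a\|_{\Bes}<\eps$ and
\[
\|a_\lambda\|_{BMO^{-1}_{\sqrt{\delta_\lambda}}}^2\le\delta_\lambda\|a_\lambda\|_\infty^2=\lambda\,\delta(\eps,\|a\|_2^2)\,\|a\|_\infty^2 .
\]
For small $\lambda$ this is less than $\eps^2$, so $a_\lambda$ has a global regular solution. Scaling back gives one for $a$.
\end{proof}

To our knowledge, the conclusion of Proposition~\ref{obstruction} is open even for Schwartz data. It covers solutions that become arbitrarily large in $\Bes$, by \cite{BP}.

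\section{Appendix}
We use the classical product inequality
\begin{equation}\label{product}
\|f\otimes f\|_{H^m}\le C(m)\|f\|_\infty\|f\|_{H^m},\qquad f\in H^m\cap L^\infty,\quad m=0,1,2,\dots;
\end{equation}
see \cite[Corollary 2.86]{BCD} for $m\ge1$.

\begin{Lemma}\label{smooth}
Let $I$ be an open interval, and let $u\in L^\infty_{\rm loc}(I;L^2\cap L^\infty)$ solve \eqref{PNS} in the sense of distributions. Then $u\in C^\infty(I;H^m)$ for every $m$.
\end{Lemma}

\begin{proof}
Suppose that $u\in L^2_{\rm loc}(I;H^m)$, as is true for $m=0$. For $\zeta\in C_c^\infty(I)$, \eqref{product} gives
\[
(\partial_t+1-\Delta)(\zeta u)=(\zeta'+\zeta)u-\zeta\,\Proj\operatorname{div}(u\otimes u)\in L^2(\R;H^{m-1}).
\]
Since $|i\omega+1+|\xi|^2|\ge1+|\xi|^2$, Plancherel's theorem in space and time yields $\zeta u\in L^2(\R;H^{m+1})$. By induction, $u\in L^2_{\rm loc}(I;H^m)$ for all $m$. By \eqref{PNS} and \eqref{product}, the same holds for $\partial_tu$, so $u\in C(I;H^m)$ for all $m$. Finally, $H^m$ is an algebra for $m\ge2$, so repeated use of \eqref{PNS} gives all the time derivatives.
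\end{proof}

\end{document}
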